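\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}

\title{Ito's isolated orderings of amalgams are lexicographic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ito's theorem on isolated left orderings of partially
central cyclic amalgams. For a suitable choice of coset representatives, Ito's
ordering is the dictionary order on the usual normal forms. Left invariance is
then immediate, and generators of the positive cone are found by grouping the
letters of a normal form in pairs. The same argument gives generators for the
positive cones of Ito's later orderings of amalgams over stepping subgroups.
\end{abstract}

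\maketitle

\section{Introduction}

A \emph{left ordering} of a group $K$ is a total order invariant under left
multiplication. Its \emph{positive cone} is $P_K=\{k\in K: k>1\}$. Generation
of a positive cone always means generation as a semigroup, and the \emph{rank}
$r(<_K)$ is the least size of a generating set of $P_K$. An ordering is
\emph{isolated} if it is the only left ordering that makes some given finite
set positive. It is \emph{$z$-right invariant} if $k<k'$ implies $kz<k'z$. An
element $z$ is \emph{cofinal} if every element lies between two powers of $z$.
A subgroup is \emph{convex} if it contains everything between any two of its
elements.

We prove the following theorem in full.

\begin{theorem}[Ito {\cite[Theorem 1.1]{Ito16}}]\label{thm:main}
Let $G$ and $H$ be left-ordered groups whose positive cones are generated by
$g_1<\dots<g_m$ and by $h_1<\dots<h_n$ respectively. Let $z_G\in G$ be central,
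and let $z_H\in H$ be such that $<_H$ is $z_H$-right invariant. Assume that
$g_i<z_G$ and $h_j<z_H$ for all $i,j$. In $X=G*_{\langle z_G=z_H\rangle}H$, put
$z=z_G=z_H$ and $x_i=g_iz^{-1}h_1$. Then:
\begin{enumerate}
\item[(i)] $x_1,\dots,x_m,h_1,\dots,h_n$ generate the positive cone of an
isolated left ordering $<_X$ of $X$.
\item[(ii)] $<_X$ depends only on $<_G$, $<_H$, $z_G$ and $z_H$, and not on the
generating sets.
\item[(iii)] The inclusions of $G$ and $H$ in $X$ preserve order.
\item[(iv)] $1<x_1<\dots<x_m<h_1<\dots<h_n<z$ in $X$. Moreover, $z$ is cofinal
in $X$ and $<_X$ is $z$-right invariant.
\item[(v)] $r(<_X)\le r(<_G)+r(<_H)$.
\item[(vi)] Every non-trivial proper convex subgroup of $X$ equals
$\langle x_1\rangle$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
For the groups $\langle g,h\mid g^p=h^q\rangle$, these finitely generated cones
are due to Dubrovina and Dubrovin \cite{DD} when $(p,q)=(2,3)$, to Navas
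\cite{Navas} when $p=2$, and to Ito \cite{Ito13} in general. Ito's proof of
Theorem~\ref{thm:main} starts from the proposed generators. It shows separately
that no positive word is trivial, and that every non-trivial element is a
positive or a negative word. For this it develops ``reduced standard
factorizations'', ``distinguished subfactorizations'', and a rewriting
procedure controlled by a double induction.

Two later approaches recover parts of the theorem. Dehornoy \cite{Deh} uses
subword reversing to treat certain groups with triangular presentations,
including torus knot groups and some of their amalgams. Ito \cite{Ito17}
constructs isolated orderings on the larger class of amalgams over
\emph{stepping} subgroups. Following Bludov and Glass \cite{BG}, he extends an
ordering step by step along a filtration of the amalgam, maintaining three
``ping-pong'' conditions. That argument does not give finite generation of the
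cone, and \cite[Section 1]{Ito17} raises the problem of finding generators. I
know of no proof of the whole of Theorem~\ref{thm:main} other than the original
one.

\subsection*{What is new}
We write the ordering down directly. Take coset representatives in $[1,z)$ for
$G$ and in $(z^{-1},1]$ for $H$, and order normal forms lexicographically.
Lemma~\ref{lem:order} shows that this order is left invariant, and
Lemma~\ref{lem:cone} finds generators of its cone. These two short lemmas
replace both the rewriting of \cite{Ito16} and the inductive construction of
\cite{Ito17}. The only result they use is the normal form theorem for
amalgams. They need neither centrality nor right invariance, so they also
supply the generating sets asked for in \cite{Ito17}
(Corollary~\ref{cor:stepping}).

The idea of placing one factor entirely before the other, between consecutive
elements of the amalgamated subgroup, is already in \cite{Ito17}. For explicit
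orderings of free products without amalgamation, see Dicks and
\v{S}uni\'c~\cite{DS}.

\section{The dictionary order}\label{sec:dict}

Products of ordered sets are ordered lexicographically, the leftmost coordinate
being the most significant.

Let $G$ and $H$ be left-ordered groups with a common subgroup $A$ on which the
two orderings agree, and let $X=G*_AH$. Assume that $A$ has a least positive
element $z$. (For Theorem~\ref{thm:main}, $A=\langle z\rangle$.) Put
\[
 S=\{s\in G: 1<s<z\},\qquad T=\{t\in H: z^{-1}<t<1\},
\]
and $S_1=S\cup\{1\}$, $T_1=T\cup\{1\}$. Throughout this section we assume
\begin{equation}\label{eq:cover}
 G=AS_1\qquad\text{and}\qquad H=AT_1 .
\end{equation}
The neighbours of $a$ in the ordered set $A$ are $az^{-1}$ and $az$. So the
intervals $aS_1=[a,az)$ of $G$ are pairwise disjoint and are arranged in the
order of $A$. The same holds for the intervals $aT_1=(az^{-1},a]$ of $H$. Thus
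multiplication gives isomorphisms of ordered sets
\begin{equation}\label{eq:factors}
 A\times S_1\cong G,\qquad A\times T_1\cong H .
\end{equation}
In particular, $S_1$ and $T_1$ are sets of right coset representatives for $A$,
both containing $1$.

Let $W$ be the set of words $u_1\cdots u_k$, $k\ge0$, whose letters come
alternately from $S$ and $T$, starting with either. The normal form theorem
\cite[Chapter I, \S1.2, Theorem 1]{Serre} says that, for any such sets of
representatives, multiplication $A\times W\to X$ is a bijection.

Order $T\cup\{1\}\cup S$ by keeping the given orders on $T$ and on $S$ and
declaring
\[
 T<1<S .
\]
Order $W$ by comparing the padded sequences $(u_1,\dots,u_k,1,1,\dots)$
lexicographically. \emph{Define $<_X$ to be the resulting total order on
$X=A\times W$.}

Let $V\subset W$ be the set of words that do not begin with a letter of $S$,
and $U\subset W$ the set of words that do not begin with a letter of $T$. Both
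contain the empty word $1$.

\begin{lemma}\label{lem:order}
Multiplication gives isomorphisms of ordered sets
\begin{equation}\label{eq:two}
 G\times V\cong X,\qquad H\times U\cong X .
\end{equation}
Consequently $<_X$ is a left ordering, and it extends $<_G$ and $<_H$.
\end{lemma}

\begin{proof}
Every word in $W$ is uniquely $sv$ with $s\in S_1$ and $v\in V$. This bijection
$S_1\times V\to W$ is increasing. Indeed, prefixing a fixed $s$ preserves the
dictionary order. If $s<s'$, then $s'v'$ begins with $s'\in S$, whereas the
first entry of $sv$ is either $s$ or at most $1$; so $sv<s'v'$.

Symmetrically, $T_1\times U\to W$ is an increasing bijection: if $t<t'$, then
$tu$ begins with $t\in T$, whereas the first entry of $t'u'$ is either $t'$ or
at least $1$. By \eqref{eq:factors},
\[
 X\cong A\times S_1\times V\cong G\times V,\qquad
 X\cong A\times T_1\times U\cong H\times U .
\]
Left multiplication by $G$ acts only on the first coordinate of $G\times V$, so
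it preserves $<_X$. The same holds for $H$ and $H\times U$. Since $G$ and $H$
generate $X$, the order is left invariant. Taking the second coordinate to be
$1$ shows that it extends $<_G$ and $<_H$.
\end{proof}

\begin{lemma}\label{lem:cone}
Suppose that $T$ has a least element $\tau$. If $\mG$ generates $P_G$ and $\mH$
generates $P_H$, then $\mG\tau\cup\mH$ generates $P_X$.
\end{lemma}

\begin{proof}
These elements are positive by \eqref{eq:two}, since $\tau\in V$. Let $M$ be
the monoid they generate; we must show $P_X\subset M$.

We have $\tau^{-1}\in P_H\subset M$, so $\mG=(\mG\tau)\tau^{-1}\subset M$.
Hence $P_G\tau\subset M$, because each of its elements is a word in $\mG$
followed by one element of $\mG\tau$. For $s\in S$ and $t\in T_1$ we have
$\tau^{-1}t\ge1$ in $H$, and therefore
\[
 st=(s\tau)(\tau^{-1}t)\in M .
\]
Every word in $U$ is a product of such pairs $st$, so $U\subset M$. Finally, by
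\eqref{eq:two}, every positive element of $X$ has the form $hu$ with $h\ge1$ in
$H$ and $u\in U$. So it lies in $M$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Take $A=\langle z\rangle$. The two orderings agree on $A$, since $z>1$ in both.
To check \eqref{eq:cover}, let $K$ be $G$ or $H$, and let $c$ be one of the
given generators of $P_K$. Right multiplication by $z$, and hence by any $z^k$
with $k\in\mathbb Z$, is an increasing bijection of $K$. So $1<c<z$ gives
$z^k<cz^k<z^{k+1}$ for all $k$, and therefore
\[
 z^{k-1}<c^{\pm1}z^k<z^{k+1}.
\]
By induction, a product of $\ell$ generators and their inverses lies in
$[z^{-\ell},z^{\ell}]$. Thus every element of $K$ lies in some interval
$[z^k,z^{k+1})$, and also in some interval $(z^{k-1},z^k]$. This proves
\eqref{eq:cover}. Let $<_X$ be the ordering of Section~\ref{sec:dict}.

A product of positive elements is at least as large as its first factor. So
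\emph{the least generator of a positive cone is the least positive element}. In
particular $h_1=\min P_H$. Since $h_1<z$, the set $T$ has least element
$\tau=z^{-1}h_1$, and
\begin{equation}\label{eq:gens}
 x_i=g_i\tau,\qquad h_1=z\tau .
\end{equation}

\smallskip\noindent
(i) By Lemma~\ref{lem:cone}, the $x_i$ and $h_j$ generate $P_X$. A positive
cone containing these finitely many elements contains $P_X$, and hence equals
$P_X$. So $<_X$ is isolated.

\smallskip\noindent
(ii) The definition of $<_X$ does not involve generating sets.

\smallskip\noindent
(iii) This is part of Lemma~\ref{lem:order}.

\smallskip\noindent
(iv) We have $1<g_1<\dots<g_m<z$ in $G$. So \eqref{eq:gens} and
$X\cong G\times V$ give $1<x_1<\dots<x_m<h_1$. The remaining inequalities hold
in $H$. An element with normal form $z^kw$ lies strictly between $z^{k-1}$ and
$z^{k+1}$, so $z$ is cofinal.

The map $y\mapsto z^{-1}yz$ fixes $G$ pointwise. It is an order-preserving
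automorphism of $H$, so it fixes $h_1=\min P_H$. It therefore fixes each $x_i$
and sends each $h_j$ to a positive element. By (i), $z^{-1}P_Xz\subset P_X$,
which is $z$-right invariance.

\smallskip\noindent
(v) Apply Lemma~\ref{lem:cone} to generating sets $\mG$ and $\mH$ of least
size.

\smallskip\noindent
(vi) By (i) and (iv), $x_1=\min P_X$. So a non-trivial convex subgroup $Y$
contains $x_1$. Suppose $Y\neq\langle x_1\rangle$, and write a positive element
of $Y\setminus\langle x_1\rangle$ as a word in the generators of $P_X$.
Deleting its initial letters $x_1$ leaves an element of $Y$ whose first letter
is not $x_1$. By convexity, that letter lies in $Y$. So $Y$ contains some $x_i$
with $i>1$, or else some $h_j$ and hence $h_1$. In either case,
\eqref{eq:gens} shows that $g\tau\in Y$ for some $g\in G$ with $g>g_1$. Since
$g_1^{-1}g\tau>1$ by \eqref{eq:two},
\[
 1<h_1\le\tau^{-1}<\tau^{-1}(g_1^{-1}g\tau)=x_1^{-1}(g\tau)\in Y .
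\]
Thus $Y$ contains $h_1$ and $\tau^{-1}$, and so it contains $z=h_1\tau^{-1}$.
As $z$ is cofinal, $Y=X$. \qed

\section{A by-product: stepping subgroups}

Following \cite{Ito17}, call a subgroup $A$ of a left-ordered group $K$
\emph{stepping} if $\max\{a\in A:a\le k\}$ and $\min\{a\in A:a>k\}$ exist for
every $k\in K$. Taking $k=1$ shows that $A$ then has a least positive element.

\begin{corollary}\label{cor:stepping}
Let $G$ and $H$ be left-ordered groups with least positive elements $g_1$ and
$h_1$. Let $A$ be a proper stepping subgroup of both, on which the orderings
agree, and let $z=\min P_A$. Then $X=G*_AH$ has exactly one left ordering that
extends $<_G$ and $<_H$ and makes $x_1=g_1z^{-1}h_1$ positive. If $\mG$
generates $P_G$ and $\mH$ generates $P_H$, then its positive cone is generated
by
\[
 \{gz^{-1}h_1: g\in\mG\}\cup\mH .
\]
In particular, $P_X$ is finitely generated whenever $P_G$ and $P_H$ are.
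\end{corollary}

\begin{proof}
Every element of $G$ or $H$ lies in an interval $[a,az)$ with $a\in A$, which
gives \eqref{eq:cover}. Since $A\ne H$, the set $T$ is non-empty, and its least
element is $\tau=z^{-1}h_1$. Lemmas~\ref{lem:order} and~\ref{lem:cone} now give
everything except uniqueness.

The greatest negative element of $G$ is $g_1^{-1}$. So for $g\in P_G$ we have
$g^{-1}\le g_1^{-1}$, that is, $gg_1^{-1}\ge1$. As $g\tau=(gg_1^{-1})x_1$, the
set $P_G\cup P_H\cup\{x_1\}$ generates $P_X$. Hence no other positive cone
contains this set.
\end{proof}

The main theorem of \cite{Ito17} assumes in addition that $<_G$ is isolated,
and that $<_H$ is isolated among the orderings with the same restriction to
$A$. Finitely many inequalities then determine both $<_G$ and $<_H$, so the
uniqueness in Corollary~\ref{cor:stepping} shows again that $<_X$ is isolated.
Uniqueness also identifies $<_X$ with the ordering $<_X^{(2)}$ of that paper,
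and exchanging $G$ and $H$ gives $<_X^{(1)}$. The corollary therefore provides
generating sets for the positive cones of both orderings.

\end{document}
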